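\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\qed}{\mbox{\ \ \ }\rule{6pt}{7pt}\medskip}
\newenvironment{proof}{\noindent{\em Proof:}}{\hfill\qed}
\newenvironment{proofof}[1]{\noindent{\em Proof of #1:}}{\hfill\qed}
\newcommand{\outcomes}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Reaching the Core in First-Price Auctions:\\ Swap Regret Suffices, External Regret Does Not}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first-price auction for a single item performs well when bidders learn: if they have no swap regret, it is efficient and earns at least the second-highest value. With complements, this guarantee collapses. Hoy, Jain and Wilkens recovered efficiency and core revenue by postulating how winners and losers adjust their bids. We show that a pay-your-bid auction can be designed so that regret minimization alone gives these guarantees, and we identify the kind of regret that is needed.

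For package auctions with arbitrary valuations, we construct a pay-your-bid auction with a unique correlated equilibrium. Up to any $\eps>0$, its outcome is efficient and its prices are bidder-optimal core prices. For single-parameter bidders under any downward-closed constraint, we construct a second auction with two numbers per bid. Here learners who observe only whether they won approach the Nash bargaining point of the core in polynomially many rounds. Earlier uniqueness results for pay-your-bid auctions required matroid or polymatroid structure, or gave up efficiency.

External regret does not suffice, whatever the bidding language. Any single-item pay-your-bid auction that has near-core equilibria and charges losers almost nothing also has coarse correlated equilibria that lose 15\% of the welfare, and others that earn only about $1-2/e$ of the core revenue.
\end{abstract}

\section{Introduction}

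In 1986, Bernheim and Whinston~\cite{BW86} showed that first-price auctions have attractive equilibria far beyond the sale of one item. If each bidder offers her value minus a fixed profit target, equilibrium outcomes that meet those targets are efficient and lie at the bidder-optimal frontier of the core. Core prices are at least those of the Vickrey-Clarke-Groves (VCG) mechanism, and they remain competitive when complements drive VCG revenue to zero~\cite{AM06,DM08}. The difficulty is that the auction has many other equilibria, and it is not clear why bidders should find the good ones.

Hoy, Jain and Wilkens~\cite{HJW13} gave a dynamic answer. In their {\em utility-target auction}, a bidder states a valuation and the utility she wants. They proved that repeated play approaches the core if bidders obey certain axioms: losers raise their bids, winners lower theirs, and losers always move first. They also assume that stated valuations are truthful. These rules are plausible, but a bidder who optimizes need not follow them. Their paper closes by asking whether the guarantees survive under other axioms, including ones that hold only on average, and why a bidder should reveal her valuation at all.

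We replace these assumptions with the single axiom that bidders have no swap regret. This axiom concerns only a bidder's own average payoff, and she can satisfy it whatever her opponents do~\cite{FV97,HM00,BM07}. It is compatible with every correlated equilibrium, so the burden moves to the designer, who must make every correlated equilibrium a good one.

\paragraph{First-Price Auctions with Complements.} For one item, the ordinary first-price auction already meets this standard~\cite{DKT14,FLN16}. With complements it fails badly (see, e.g.,~\cite{DKT15}). Suppose that $k$ small bidders each want a different item, two large bidders each want all $k$ items, and every value is $1$. If the large bidders bid $1$ and the small bidders bid $0$, nobody can gain alone. This state has no regret of any kind, and its welfare is a $1/k$ fraction of the optimum.

In this example, the auctioneer cannot tell a bidder who has a low value from one who has given up. A utility-target bid contains that information, but the utility-target auction discards it by using only the difference between value and target. Our auctions use both. A bidder's offer determines what she pays, and her stated valuation determines what {\em other} bidders must offer.

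\paragraph{Two Auctions.} The {\em priority auction} handles arbitrary package valuations. Iterated elimination of strictly dominated bids leaves one profile, whose outcome is efficient with bidder-optimal core prices up to $\eps$. Every no-swap-regret process therefore converges to this outcome (Theorem~\ref{thm:priority}).

The {\em bargaining auction} handles single-parameter bidders under any downward-closed constraint, such as single-minded bidders with known packages. A bid consists of a value and a utility target, as in~\cite{HJW13}. The bidders who belong to the efficient allocation are served together, with a probability that falls as their targets leave the core. Again the correlated equilibrium is unique, and now inverse-polynomial swap regret is enough to approach it (Theorem~\ref{thm:bargain}). One bit of feedback per round yields convergence in polynomially many rounds (Corollary~\ref{cor:bandit}).

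Both auctions are fixed in advance and use no prior. No bidder reports anything about another, and stating the true valuation is strictly better than stating any other. These properties have a cost: the auctions use rare lotteries and fees of size at most $\eps$, which may be rebates. Our polynomial has high degree, and we do not obtain a polynomial rate for the priority auction.

\paragraph{The Need for Swap Regret.} One might hope that a better bidding language would allow the weaker axiom of no external regret. We show that no language does (Theorem~\ref{thm:external}). Any auction that has good equilibria and charges losers almost nothing contains a copy of the bad coarse equilibria of the ordinary first-price auction. The copy is assembled from the good equilibria for other values.

\paragraph{Related Work.} The closest work is by D\"utting, Kesselheim and Tardos~\cite{DKT14}, who prove uniqueness of correlated equilibrium for single-parameter mechanisms with matroid structure and, under further conditions, polymatroid structure. Feldman, Lucier and Nisan~\cite{FLN16} analyze correlated and coarse equilibria for one item, and our impossibility result uses their price distribution. Polynomial rates for one item are recent~\cite{IS26,A26,C26}, as is a guarantee for gradient ascent~\cite{AZL26}. Milgrom and Segal~\cite{MS20} show that pay-your-bid auctions with non-bossy deferred-acceptance rules are dominance solvable, but those rules are not efficient in general. Smoothness arguments~\cite{LB10,ST13} apply under external regret and guarantee a fraction of the optimal welfare.

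Goeree and Lien~\cite{GL16} show that, with independent private values, a one-shot auction can select the core only by reproducing VCG. Our results do not conflict with theirs, because here values persist and bidders adapt to one another.

Implementation theory obtains unique outcomes with more general mechanisms, in which agents typically report on one another and transfers depend on those reports. See Abreu and Matsushima~\cite{AM92} and, for correlated equilibrium, Banerjee, Chen and Sun~\cite{BCS25}. From that literature we take the use of a rare lottery to make honesty strictly optimal. Our lottery is a variant of the procedure of Becker, DeGroot and Marschak~\cite{BDM64}. The bargaining auction builds on Nash's smoothed demand game~\cite{N53}, and its analysis adapts the first-order argument of Neyman~\cite{N97} and Ui~\cite{U08} for concave games.

\section{Definitions and Preliminaries}

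There are $n\ge2$ bidders, and bidder $i$ has a finite nonempty set $A_i$ of {\em alternatives}, such as packages or ad slots. An outcome $o$ gives each bidder an alternative or nothing, $o_i\in A_i\cup\{\emptyset\}$. The set $\outcomes$ of feasible outcomes is downward closed, meaning that replacing any $o_i$ by $\emptyset$ preserves feasibility. Each alternative is feasible on its own.

Bidder $i$ has a private valuation $v_i:A_i\to\{0,1/K,\dots,1\}$, with $v_i(\emptyset)=0$, and her utility is her value minus her payment. We make no other assumption about valuations. In the {\em single-parameter} case each $A_i$ is a singleton. There we identify an outcome with the set of bidders served, and we take $v_i\ge1/K$.

Let $N=\sum_i|A_i|$, write $y(C)=\sum_{i\in C}y_i$ for any vector $y$, and fix an accuracy $\eps\in(0,1/2]$. Following~\cite{HJW13}, an auction is {\em pay-your-bid} if each bidder's payment is determined by her own bid and the outcome. In our auctions it depends only on her own bid and her own alternative.

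\subsection{Core Outcomes}

Let $W_{-C}=\max_{o\in\outcomes}\sum_{i\notin C}v_i(o_i)$, and let $W=W_{-\emptyset}$ be the optimal welfare.

\begin{definition}
An {\em $\eps$-core outcome} is a welfare-maximizing $o^*$ together with prices $p_i\in[0,v_i(o_i^*)]$ whose utilities $u_i=v_i(o_i^*)-p_i$ satisfy:
\begin{itemize}
\item[(C1).] $u(C)\le W-W_{-C}+\eps$ for every set $C$ of bidders.
\item[(C2).] Every bidder belongs to some $C$ with $u(C)\ge W-W_{-C}-\eps$.
\end{itemize}
A distribution over bid profiles {\em $\eps$-reaches} $(o^*,p)$ if, with probability at least $1-\eps$, the auction selects $o^*$ and charges every bidder $i$ within $\eps$ of $p_i$.
\end{definition}

For $\eps=0$, (C1) defines the core and (C2) is bidder-optimality: no bidder could pay less without leaving the core. Such outcomes meet both revenue benchmarks of~\cite{HJW13}, the second of which they call the second-price threat. The proof is in the appendix.

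\begin{claim}\label{clm:revenue}
In an $\eps$-core outcome, each $p_i$ is at least the VCG price minus $\eps$, and
\[\sum_ip_i\ge\max_{o\in\outcomes}\sum_i\max(v_i(o_i)-v_i(o_i^*),0)-\eps\enspace.\]
\end{claim}

\subsection{Bids and Audits}

In both auctions, a bid contains a stated valuation $x_i$ with values on the same grid as $v_i$, a {\em claim} $a_i\in A_i\cup\{\emptyset\}$, and an {\em offer} $b_i\in[0,1]$. We set $b_i=0$ when $a_i=\emptyset$. A bidder pays $b_i$ whenever she receives $a_i$, so her utility target is $x_i(a_i)-b_i$. Whatever the outcome, she also pays the fee
\[f_i=\frac{\delta}{N}\Big(\frac12\sum_{a\in A_i}x_i(a)^2-x_i(a_i)\,b_i\Big)\enspace.\]
Here $\delta$ is a small parameter, and $|f_i|\le\delta/2$.

With probability $\delta$ the auctioneer holds an {\em audit}. It draws one of the $N$ pairs $(i,a)$ uniformly and gives $a$ to bidder $i$ with probability $x_i(a)$. Nobody else receives anything. The two auctions differ in what happens when there is no audit.

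\subsection{The Priority Auction}

Set
\[\delta=\frac\eps2,\qquad\gamma=\frac{1}{2^NK\lceil2/\eps\rceil},\qquad\lambda=\frac{\gamma}{n+1}\enspace.\]
To break ties, number the pairs $(i,a)$ from $0$ to $N-1$, and give pair $\ell$ the surcharge $\xi_i(a)=2^\ell\gamma$. Put $\xi_i(\emptyset)=0$ and $\bar x_i=x_i-\xi_i$. Define $\bar W$ and $\bar W_{-C}$ like $W$ and $W_{-C}$, with $\bar x$ in place of $v$.

\begin{definition}
In the {\em priority auction}, offers are multiples of $\lambda$, and any claim $a_i\ne\emptyset$ carries an extra fee of $\lambda/4$. If there is no audit, the auctioneer does the following for $i=1,\dots,n$.
\begin{enumerate}
\item Reserve $r_i=a_i$ if $(r_1,\dots,r_{i-1},a_i,\emptyset,\dots,\emptyset)\in\outcomes$, and $r_i=\emptyset$ otherwise. Let $\pi_i=x_i(r_i)-b_i$ if $r_i\neq\emptyset$, and $\pi_i=0$ otherwise.
\item Compute
\begin{align*}
G_i&=\max\Big\{\sum_{j\ne i}\bar x_j(o_j)\ :\ o\in\outcomes,\ o_j=r_j\text{ for all }j\le i\Big\}\enspace,\\
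H_i&=\max\big\{\bar W_{-C}+\pi(C\setminus\{i\})\ :\ i\in C\subseteq\{1,\dots,i\}\big\}\enspace.
\end{align*}
\item Give $r_i$ to bidder $i$ if $b_i\ge H_i-G_i+\xi_i(r_i)-i\lambda$. Otherwise she receives nothing, and $r_i$ stays reserved.
\end{enumerate}
\end{definition}

Bids are simultaneous, and only their processing is sequential. The threshold in step 3 makes bidder $i$ responsible for the core constraints of the coalitions in which she comes last.

\subsection{The Bargaining Auction}

For the single-parameter case, set
\[\delta=\frac\eps4,\qquad\kappa=\frac{\delta}{16n^2K^2},\qquad\eta=\frac{\eps\kappa}{n}\enspace.\]
Every bidder claims her one alternative. She states a value $x_i\in\{1/K,\dots,1\}$ and a target $\pi_i\in[\kappa,x_i]$, and her offer is $b_i=x_i-\pi_i$.

Let $S=S(x)$ maximize $x(S)$ over $\outcomes$, with ties broken by a fixed order on sets. The slightly enlarged core is
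\[Q=\big\{\pi\in\mathbb{R}^S\ :\ \pi(S\setminus T)\le x(S)-x(T)+2n\kappa\ \text{ for all }T\in\outcomes\big\}\enspace.\]
Let $d(\pi)$ be the Euclidean distance from $(\pi_i)_{i\in S}$ to $Q$, and define
\[P(\pi)=e^{-d(\pi)^2/2\eta^2},\qquad\Phi(\pi)=\sum_{i\in S}\ln\pi_i+\ln P(\pi)\enspace.\]
The function $\Phi$ is strictly concave. Let $\pi^x$ be its maximizer over the box $\prod_{i\in S}[\kappa,x_i]$, and put $\pi^x_i=\kappa$ for $i\notin S$.

\begin{definition}
The {\em bargaining auction} runs one of three steps.
\begin{itemize}
\item With probability $\delta$, it holds an audit.
\item With probability $\kappa$, it holds a {\em reward round}. It draws a bidder $i$ uniformly and serves her alone with probability $q_i=\kappa\big(2-(\pi_i-\pi^x_i)^2\big)/(2\pi_i)$, which lies in $[0,1]$.
\item Otherwise it holds a {\em sale}. It serves all of $S$ with probability $P(\pi)$, and nobody with the remaining probability.
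\end{itemize}
\end{definition}

The reward round supplies an incentive of inverse-polynomial size when $P$ is exponentially small. It is weak enough not to distort stated values.

We use some standard facts about projections. Let $\hat\pi$ be the projection of $\pi$ onto $Q$, and let $g(\pi)=\pi-\hat\pi$. Then $d^2/2$ is convex with gradient $g$, the map $g$ is $1$-Lipschitz, and $\langle g(\pi),y-\hat\pi\rangle\le0$ for all $y\in Q$. Also, $g(\pi)$ is a nonnegative combination of the normals of the constraints that are tight at $\hat\pi$, so $g(\pi)\ge0$.

\section{Quasi-Truthful Bidding}

As in~\cite{HJW13}, we call a bid {\em quasi-truthful} if $x_i=v_i$. In our auctions, every other bid is strictly dominated by a quasi-truthful one. The incentive comes from the audit.

\begin{lemma}\label{lem:audit}
The audit and the fee $f_i$ together contribute
\[\frac{\delta}{2N}\sum_{a\in A_i}\Big(v_i(a)^2-(v_i(a)-x_i(a))^2\Big)\]
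to bidder $i$'s expected utility. This does not depend on her claim or her offer, and any misstatement lowers it by at least $\delta/(2NK^2)$.
\end{lemma}
\begin{proof}
The audit gives her expected value $\frac\delta N\sum_ax_i(a)v_i(a)$ and charges her $\frac\delta Nx_i(a_i)b_i$ in expectation. Subtract $f_i$ and complete the square.
\end{proof}

\begin{lemma}[Strict Quasi-Truthfulness]\label{lem:truth}
Let $x_i\ne v_i$, and fix any bids of the other bidders.
\begin{enumerate}
\item In the priority auction, replacing $(x_i,a_i,b_i)$ by $(v_i,a_i,b_i)$ strictly increases $i$'s utility.
\item In the bargaining auction, replacing $x_i$ by $v_i$ and $b_i$ by $\min(b_i,v_i-\kappa)$ increases $i$'s utility by at least $4n\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the priority auction, none of $r_i$, $G_i$ and $H_i$ depends on $x_i$. So Lemma~\ref{lem:audit} accounts for the whole change in utility.

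In the bargaining auction, Lemma~\ref{lem:audit} gives a gain of at least $\delta/(2nK^2)=8n\kappa$. The new bid earns nonnegative utility in reward rounds and in sales. Reward rounds contributed at most $\kappa/n$ to the old bid. To bound the loss in a sale, let $S=S(x)$ and $S'=S(v_i,x_{-i})$.
\begin{itemize}
\item {\em $i\notin S$.} The old bid earned nothing.
\item {\em $i\in S$ and $i\in S'$.} The ranking of the sets that contain $i$ does not depend on $x_i$, so $S=S'$. In terms of offers, the constraints of $Q$ read $b(S\setminus T)\ge x(T\setminus S)-2n\kappa$, and these do not involve $x_i$. If the offer is unchanged, then so is $P$, and nothing is lost. Otherwise $v_i-b_i<\kappa$, and the old bid earned at most $\kappa$.
\item {\em $i\in S$ and $i\notin S'$.} Then $x(S')\ge x(S)-x_i+v_i$, so $\pi(S\setminus S')-x(S)+x(S')\ge v_i-b_i$. The constraint for $S'$ gives $v_i-b_i\le2n\kappa+\sqrt n\,d$. Since $de^{-d^2/2\eta^2}\le\eta$, the old bid earned $(v_i-b_i)P\le2n\kappa+\sqrt n\,\eta$.
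\end{itemize}
The total loss is at most $\kappa/n+2n\kappa+\sqrt n\,\eta\le4n\kappa$.
\end{proof}

Participation is also safe. In the priority auction, the bid $(v_i,\emptyset,0)$ has nonnegative expected utility against any bids. In the bargaining auction, every quasi-truthful bid does.

\section{Static Equilibrium Analysis}

We now identify the equilibrium of each auction and show that it is a core outcome.

\begin{theorem}\label{thm:solvable}
For any valuations, iterated elimination of strictly dominated bids in the priority auction leaves exactly one profile. When there is no audit, the allocation and offers of this profile form an $\eps$-core outcome.
\end{theorem}

\begin{theorem}\label{thm:nash}
In the bargaining auction, let $S=S(v)$ and $\pi^*=\pi^v$. The bids $(v_i,\pi_i^*)$ form a Nash equilibrium, and:
\begin{enumerate}
\item $P(\pi^*)\ge1-\eps/4$.
\item Serving $S$ at prices $v_i-\pi_i^*$ is an $\eps$-core outcome.
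\item $\prod_{i\in S}\pi_i^*\ge\prod_{i\in S}u_i$ for every $u\ge0$ in the exact core.
\end{enumerate}
\end{theorem}

The last property is the sense in which $\pi^*$ is the Nash bargaining point of the core.

\subsection{Solving the Priority Auction}

\begin{proofof}{Theorem~\ref{thm:solvable}}
By Lemma~\ref{lem:truth}, we may eliminate all bids with $x_i\ne v_i$. Write $\bar v=v-\xi$.

Distinct outcomes have distinct total surcharges, all less than $2^N\gamma\le1/K$. Every welfare under $\bar v$ is a multiple of $\gamma$. Hence one outcome $o^*$ attains $\bar W$, every other outcome falls short by at least $\gamma$, and $o^*$ is also optimal for $v$. By downward closure, $\bar W_{-C}$ is nonincreasing in $C$.

We show by induction on $i$ that bidder $i$ has one surviving bid, that it claims $o_i^*$, and that
\begin{equation}\label{eq:induct}
\pi(C)\le\bar W-\bar W_{-C}+i\lambda\qquad\text{for all }C\subseteq\{1,\dots,i\}\enspace.
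\end{equation}
Suppose this holds for bidders $1,\dots,i-1$. Bidder $i$'s utility does not depend on the claims or offers of later bidders, so it is enough to show that she has a unique best reply. By Lemma~\ref{lem:audit} we may ignore the audit and $f_i$.

Let $\theta_i=\bar W-H_i+i\lambda$. For every $C$ in the definition of $H_i$, the induction hypothesis gives
\[\bar W_{-C}+\pi(C\setminus\{i\})\le\bar W_{-(C\setminus\{i\})}+\pi(C\setminus\{i\})\le\bar W+(i-1)\lambda\enspace.\]
Together with the choice $C=\{i\}$, this shows
\begin{equation}\label{eq:theta}
\lambda\le\theta_i\le\bar W-\bar W_{-\{i\}}+i\lambda\le\bar v_i(o_i^*)+i\lambda\enspace.
\end{equation}
If bidder $i$ reserves $a\ne\emptyset$ and pays exactly her threshold, her surplus is $\bar v_i(a)+G_i-H_i+i\lambda$. This equals $\theta_i$ if $a=o_i^*$, and it is at most $\theta_i-\gamma$ otherwise. There are two cases.
\begin{itemize}
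\item {\em $o_i^*=\emptyset$.} By (\ref{eq:theta}), $\theta_i\le i\lambda<\gamma$. No claim yields a positive surplus, and each costs $\lambda/4$. Her unique best reply is to claim $\emptyset$, so $\pi_i=0$. Then (\ref{eq:induct}) follows from the monotonicity of $\bar W_{-C}$.
\item {\em $o_i^*\ne\emptyset$.} Her threshold for $o_i^*$ is $v_i(o_i^*)-\theta_i$, a multiple of $\lambda$. It lies in $[0,1]$ by (\ref{eq:theta}) and the inequality $\xi_i(o_i^*)\ge\gamma>i\lambda$. Offering exactly this amount earns $(1-\delta)\theta_i-\lambda/4>0$. A higher offer pays more, a lower offer is refused, and any other claim yields a surplus of at most $\max(\theta_i-\gamma,0)<\theta_i$. So this reply is uniquely best, and $\pi_i=\theta_i$. The definition of $H_i$ now gives (\ref{eq:induct}), with equality for some $C\ni i$.
\end{itemize}

The utilities in the surviving profile are $u_i=\pi_i\in[0,v_i(o_i^*)]$. For every $C$ we have $W_{-C}-2^N\gamma\le\bar W_{-C}\le W_{-C}$, and $2^N\gamma+n\lambda\le\eps$. So (\ref{eq:induct}) implies (C1). For a bidder with $o_i^*\ne\emptyset$, the case of equality in (\ref{eq:induct}) implies (C2). For any other bidder, take $C=\{i\}$, since $W_{-\{i\}}=W$.
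\end{proofof}

\subsection{The Bargaining Point}

When all bids are quasi-truthful, bidder $i$'s expected utility in the bargaining auction is, up to a constant,
\begin{equation}\label{eq:util}
U_i(\pi)=(1-\delta-\kappa)\,\pi_iP(\pi)\,\one[i\in S]-\frac{\kappa^2}{2n}(\pi_i-\pi_i^*)^2\enspace.
\end{equation}

\begin{proofof}{Theorem~\ref{thm:nash}}
For $i\in S$, the function $\ln(\pi_iP)$ differs from $\Phi$ by terms that do not involve $\pi_i$. So when the others bid $\pi^*$, both terms of (\ref{eq:util}) are maximized at $\pi_i^*$. For $i\notin S$, only the second term is present. With Lemma~\ref{lem:truth}, this gives a Nash equilibrium.

Let $g=g(\pi^*)$ and $d=\|g\|$. We have $\partial_i\Phi(\pi^*)=1/\pi_i^*-g_i/\eta^2$. The first-order condition at $\pi^*$ in the direction of $\kappa\one$ gives $\langle g,\pi^*-\kappa\one\rangle\le n\eta^2$. On the other hand, $2\kappa\one\in Q$, so $\langle g,\pi^*-2\kappa\one\rangle\ge0$. Since $g\ge0$, it follows that
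\[\kappa d\le\kappa\langle g,\one\rangle\le n\eta^2\enspace.\]
Thus $d\le\eps\eta$, and $P(\pi^*)\ge1-\eps^2/2\ge1-\eps/4$.

Let $u_i=\pi_i^*$ for $i\in S$, and $u_i=0$ otherwise. For any $C$ and any $T\in\outcomes$,
\[u(C)\le\pi^*(S\setminus T)+v(C\cap T)\le W-v(T\setminus C)+2n\kappa+\sqrt n\,d\enspace.\]
Choose $T$ to attain $W_{-C}$. Since $2n\kappa+\sqrt n\,d\le\eps$, we obtain (C1).

If $i\notin S$ or $\pi_i^*=v_i$, then (C2) holds with $C=\{i\}$. Otherwise $\partial_i\Phi(\pi^*)\le0$, which forces $g_i>0$. So the constraint for some $T$ with $i\in S\setminus T$ is tight at the projection $\pi^*-g$. For $C=[n]\setminus T$ we get
\[u(C)=\pi^*(S\setminus T)\ge W-v(T)\ge W-W_{-C}\enspace.\]

Finally, let $u\ge0$ be any point of the exact core. Then $u_i\le v_i$ and $u(S\setminus T)\le W-v(T)$ for all $T\in\outcomes$. So $\pi_i'=\max(u_i,\kappa)$ defines a point of $Q$ in the box. The third property follows from $\Phi(\pi^*)\ge\Phi(\pi')$.
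\end{proofof}

\section{Dynamic Analysis}

Suppose that the auction is repeated with fixed valuations. Let $\mu$ be the distribution of the bid profile in a uniformly random round. Our axioms are conditions on $\mu$, so they constrain behavior only on average.

\subsection{Axioms and Results}

We consider two axioms, each with a tolerance $R\ge0$.
\begin{itemize}
\item[(A1).] {\em No fixed bid would have done much better.} Formally, no bidder gains more than $R$ in expectation under $\mu$ by replacing all her bids with a single bid.
\item[(A2).] {\em No rule for revising bids would have done much better.} Formally, no bidder gains more than $R$ in expectation under $\mu$ by replacing each of her bids $s$ with $\sigma(s)$, for any map $\sigma$.
\end{itemize}
The first bounds external regret and the second bounds swap regret. With $R=0$, they define coarse correlated equilibrium and correlated equilibrium, respectively.

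Axiom (A2) leads to the core for arbitrary valuations:

\begin{theorem}\label{thm:priority}
The priority auction has a unique correlated equilibrium, namely the profile of Theorem~\ref{thm:solvable}. There is an $R_0>0$ such that every $\mu$ satisfying (A2) with $R\le R_0$ $\eps$-reaches an $\eps$-core outcome. Simultaneous best responses arrive at the equilibrium within $n+1$ rounds from any start.
\end{theorem}

For single-parameter bidders, a polynomially small tolerance is enough:

\begin{theorem}\label{thm:bargain}
The bargaining auction has a unique correlated equilibrium, namely the profile $(v,\pi^*)$. There is an $R_0\ge(\eps/nK)^{O(1)}$ such that every $\mu$ satisfying (A2) with $R\le R_0$ $\eps$-reaches the $\eps$-core outcome of Theorem~\ref{thm:nash}.
\end{theorem}

\begin{corollary}\label{cor:bandit}
Suppose that each bidder in the bargaining auction knows only the rules, her own value, and whether she was served in each past round. There is a no-swap-regret algorithm such that, if all bidders use it for $\mathrm{poly}(n,K,1/\eps)$ rounds, their play $\eps$-reaches an $\eps$-core outcome.
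\end{corollary}

The same argument applies when bidders share an outcome and cannot be excluded from it, as in the revenue example of~\cite{HJW13}. In that setting we keep their assumption of quasi-truthful bids.

\begin{corollary}\label{cor:shared}
Let $\outcomes$ be any family of sets of bidders that contains $\emptyset$ and covers every bidder. Run only the sale, with no fees. If bids are restricted to be quasi-truthful, every correlated equilibrium has $\pi_i=\pi_i^*$ almost surely for all $i\in S$, and $\eps$-reaches an $\eps$-core outcome. Every other bid has a quasi-truthful replacement that loses at most $\eps$ against any bids of the others.
\end{corollary}

In contrast, (A1) is too weak even for one item and two bidders. In that setting the core revenue is at least the lower value.

\begin{theorem}\label{thm:external}
For every $\zeta>0$, the following holds when $K$ is a sufficiently large multiple of $5$. Consider any pay-your-bid auction for one item and two bidders, with arbitrary bid spaces, in which a loser pays or receives at most $K^{-2}$. Suppose that for every $v\in\{1/K,\dots,1\}^2$, some coarse correlated equilibrium has welfare at least $\max_iv_i-K^{-2}$, has revenue at least $\min_iv_i-K^{-2}$, and gives each bidder utility at least $-K^{-2}$. Then:
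\begin{enumerate}
\item At $v=(1,1)$, some coarse correlated equilibrium has revenue at most $1-2/e+\zeta$.
\item At $v=(1,0.8)$, some coarse correlated equilibrium has welfare below $0.85$ and revenue below $0.5$.
\end{enumerate}
\end{theorem}

Both of our auctions satisfy these hypotheses once $\eps$ is a sufficiently small multiple of $K^{-2}$. So (A2) cannot be weakened to (A1) in either, and no other language for pay-your-bid auctions of this kind would help.

\subsection{Convergence Proofs}

We prove the three theorems here and leave the corollaries to the appendix.

\medskip
\begin{proofof}{Theorem~\ref{thm:priority}}
A correlated equilibrium puts no weight on a bid removed by iterated strict dominance, so uniqueness follows from Theorem~\ref{thm:solvable}.

The game is finite, and any limit of distributions satisfying (A2) with $R\to0$ is a correlated equilibrium. By compactness, there is an $R_0>0$ such that (A2) with $R\le R_0$ forces the equilibrium profile to have probability at least $1-\eps/2$. There are finitely many valuation profiles, so one $R_0$ serves them all. An audit has probability $\eps/2$, and each bidder's fees total at most $\eps$ in absolute value. Hence $\mu$ $\eps$-reaches the outcome of Theorem~\ref{thm:solvable}.

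Under best responses, all bids are quasi-truthful from round $1$ on. By the induction in the proof of Theorem~\ref{thm:solvable}, bidder $i$ then plays her equilibrium bid from round $i+1$ on.
\end{proofof}

In the bargaining auction, the sale alone is not a concave game, and it has a concave potential only after taking logarithms. This is not directly useful, since taking logarithms changes the correlated equilibria. What we use instead is that all members of $S$ are served with the same probability $P$. If each bidder moves toward $\pi^*$ at a speed inversely proportional to her own target, then $P$ factors out of the total gain.

\begin{lemma}\label{lem:direction}
Let $\psi_i(\pi_i)=(\pi_i^*-\pi_i)/\pi_i$. At every quasi-truthful profile,
\[\sum_{i=1}^n\psi_i(\pi_i)\,\partial_iU_i(\pi)\ \ge\ (1-\delta-\kappa)P(\pi)\big(\Phi(\pi^*)-\Phi(\pi)\big)+\frac{\kappa^2}{n}\|\pi-\pi^*\|^2\enspace.\]
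Moreover, $P$ is $(1/\eta)$-Lipschitz, and $\partial_iU_i$ is $(5/\eta^2)$-Lipschitz in $\pi_i$.
\end{lemma}
\begin{proof}
For $i\in S$ we have $\partial_i(\pi_iP)=\pi_iP\,\partial_i\Phi$. By (\ref{eq:util}), the left side equals
\[(1-\delta-\kappa)\,P(\pi)\sum_{i\in S}(\pi_i^*-\pi_i)\,\partial_i\Phi(\pi)+\frac{\kappa^2}{n}\sum_{i=1}^n\frac{(\pi_i-\pi_i^*)^2}{\pi_i}\enspace.\]
The inequality follows from the concavity of $\Phi$ and from $\pi_i\le1$.

Next, $\nabla P=-Pg/\eta^2$ has norm $(d/\eta^2)e^{-d^2/2\eta^2}\le1/\eta$. Since $g$ is $1$-Lipschitz, we have $|\partial_i^2P|\le P\cdot(d^2/\eta^4+1/\eta^2)\le2/\eta^2$ almost everywhere on each coordinate line. So $\partial_iU_i$ has Lipschitz constant at most $2/\eta+2/\eta^2+1\le5/\eta^2$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:bargain}}
Suppose that $\mu$ satisfies (A2) with $R>0$, and that $\rho=R/(4\kappa)$ is at most $1$. Note that $R\le\rho$. Let $E$ be the event that all bids are quasi-truthful. Applying (A2) to the replacement in Lemma~\ref{lem:truth} gives $\Pr[x_i\ne v_i]\le R/(4n\kappa)$ for each $i$. Hence $\Pr[E]\ge1-\rho$.

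Set $h=\kappa\eta\sqrt\rho$. Consider the rule by which bidder $i$ changes the target of each quasi-truthful bid from $\pi_i$ to $\pi_i+h\psi_i(\pi_i)$ and leaves other bids alone. Since $h\le\kappa\le\pi_i$, the new target lies between $\pi_i$ and $\pi_i^*$, so it is legal.

Outside $E$ this rule loses at most $1$. On $E$, we use $|\psi_i|\le1/\kappa$ and the Lipschitz bound in Lemma~\ref{lem:direction} to see that it gains at least
\[h\,\psi_i\,\partial_iU_i-\frac{3h^2}{\kappa^2\eta^2}=h\,\psi_i\,\partial_iU_i-3\rho\enspace.\]
Sum (A2) over the bidders, and apply Lemma~\ref{lem:direction} with $\Phi(\pi^*)\ge\Phi(\pi)$:
\[n\rho\ \ge\ \frac{h\kappa^2}{n}\,\ex\big[\|\pi-\pi^*\|^2\,\one_E\big]-3n\rho-n\rho\enspace.\]
Therefore
\begin{equation}\label{eq:rate}
\ex\big[\|\pi-\pi^*\|^2\,\one_E\big]\le\frac{5n^2\sqrt\rho}{\kappa^3\eta}\enspace.
\end{equation}
A correlated equilibrium satisfies (A2) for every $R>0$. Letting $R\to0$ shows that it is concentrated on $(v,\pi^*)$, which is an equilibrium by Theorem~\ref{thm:nash}.

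Now take
\[R_0=4\kappa\left(\frac{\eps^3\eta^3\kappa^3}{2560\,n^2}\right)^2\enspace.\]
For $R\le R_0$ we have $\rho\le\eps/8$. By (\ref{eq:rate}) and Markov's inequality, with probability at least $1-\eps/4$ all bids are quasi-truthful and $\|\pi-\pi^*\|\le\eps\eta/8$. At such a profile, $P(\pi)\ge P(\pi^*)-\eps/8\ge1-3\eps/8$. Audits and reward rounds have total probability $\delta+\kappa\le3\eps/8$. So with probability at least $1-\eps$, the set $S$ is served and every payment is within $\eps\eta/8+\delta/2\le\eps$ of its core price.
\end{proofof}

The impossibility proof rests on one feature of pay-your-bid auctions: a fixed bid pays the same amount whenever it wins. It therefore cannot track a price that moves from round to round.

\medskip
\begin{proofof}{Theorem~\ref{thm:external}}
Let $\Delta=1/K$. All constants in $O(\cdot)$ are absolute. For $t\in\{\Delta,\dots,1-\Delta\}$ and $w\in\{1,2\}$, let $v'$ be the profile in which bidder $w$ has value $t+\Delta$ and the other has value $t$. Let $\mu_{t,w}$ be the equilibrium assumed to exist at $v'$.

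By the welfare bound, $w$ wins under $\mu_{t,w}$ with probability at least $1-\Delta$. The two utilities at $v'$ sum to at most $\Delta+\Delta^2$, so each lies in $[-\Delta^2,3\Delta]$. The revenue is at most $t+O(\Delta)$. If the same bids are played when the true values are $v$, bidder $i$'s utility is
\begin{equation}\label{eq:onpath}
(v_i-t)\,\one[i=w]\pm O(\Delta)\enspace.
\end{equation}

Consider a fixed bid of bidder $i$ that pays $\alpha$ when it wins. Let $X$ be its probability of winning against $\mu_{t,w}$. It is not a profitable deviation at $v'$, and losing costs at most $\Delta^2$, so $X(t-\alpha)\le4\Delta$. If $t\ge\alpha+\sqrt\Delta$, then $X\le4\sqrt\Delta$, and the utility of this bid at $v$ is at most
\[X(t-\alpha)+X(v_i-t)+\Delta^2\le O(\sqrt\Delta)\enspace.\]
For any other $t$, its utility is at most $\max(v_i-\alpha,0)+\Delta^2$.

Fix $c\in(0,1)$. As in~\cite{FLN16}, let $\tau$ have distribution function $F(y)=c/(1-y)$ on $[0,1-c]$, including an atom of mass $c$ at $0$. Let $t$ be the smallest multiple of $\Delta$ strictly above $\tau$. Choose $w$ by a rule specified below, and draw the bids from $\mu_{t,w}$. Against this mixture, any fixed bid of bidder $i$ earns at most
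\begin{equation}\label{eq:deviation}
\max_y\ \max(v_i-y,0)F(y)+O(\sqrt\Delta)=c\,v_i+O(\sqrt\Delta)\enspace.
\end{equation}
Direct integration gives
\[\ex[(1-\tau)\one_{\tau>0}]=c\ln(1/c),\qquad\ex[\tau]=1-c-c\ln(1/c)\enspace.\]

For $v=(1,1)$, choose $w$ uniformly and take $c<1/e$. By (\ref{eq:onpath}), each bidder earns $\frac c2(1+\ln(1/c))\pm O(\Delta)$. This exceeds (\ref{eq:deviation}) for large $K$, so the mixture is an exact coarse correlated equilibrium. Its revenue is at most $\ex[\tau]+O(\Delta)$, and $\ex[\tau]\to1-2/e$ as $c\to1/e$.

For $v=(1,0.8)$, take $c=0.2$. Let $w=1$ when $\tau=0$. When $\tau>0$, let $w=1$ with probability $0.005$ and $w=2$ otherwise. Up to $O(\Delta)$, bidder $1$ earns $0.2+0.001\ln5>0.2$, and bidder $2$ earns $0.995\,(0.2\ln5-0.16)>0.161$. Both exceed (\ref{eq:deviation}) for large $K$. The welfare is $0.8408\pm O(\Delta)$, and the revenue is at most $0.8-0.2\ln5+O(\Delta)<0.5$.
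\end{proofof}

\section{Conclusion and Open Questions}

Pay-your-bid auctions can deliver efficiency and core revenue in the presence of complements, under a standard learning axiom and without an equilibrium refinement. The design principle is to let a bidder's stated valuation set the prices that others face, while having almost no effect on her own. Swap regret then suffices, and external regret does not.

Regret measures the gain from changing one's bids while the others' bids stay fixed, and a patient bidder might instead try to teach her rivals to ask for less. In the priority auction her gain is limited. The choice $C=\{i\}$ in $H_i$ shows that, as long as the others state their valuations truthfully, she cannot earn more than her VCG utility plus $O(\eps)$. We also rely on the auctioneer's commitment to a fixed rule, since stated valuations could otherwise be used against the bidders later.

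Several questions remain open:
\begin{enumerate}
\item {\em Is there a polynomial rate for arbitrary package valuations?} In the priority auction, one bidder's mistakes can justify mistakes by later bidders, and our proof does not control how they compound.
\item {\em Can general externalities be handled?} The model of~\cite{BW86,HJW13} allows arbitrary values over shared outcomes. Corollary~\ref{cor:shared} covers only the single-parameter case, and it assumes quasi-truthful bids. In general, a bidder who shares in a cancelled sale has a reason to hide her value for competing outcomes.
\item {\em How simple can the rule be?} It would be useful to remove the reward round, and to bring the rate in Theorem~\ref{thm:bargain} closer to those known for one item~\cite{IS26,A26}.
\end{enumerate}

\appendix
\section{Selected Proofs}

\subsection{Core Revenue}

\begin{proofof}{Claim~\ref{clm:revenue}}
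Bidder $i$'s VCG utility is $W-W_{-\{i\}}$, so the first statement is (C1) with $C=\{i\}$. For the second, fix $o\in\outcomes$. Let $D=\{i:v_i(o_i)>v_i(o_i^*)\}$ and $C=[n]\setminus D$. Then
\[\sum_ip_i=W-u(C)-u(D)\ge W_{-C}-\eps-\sum_{i\in D}v_i(o_i^*)\ge\sum_{i\in D}\big(v_i(o_i)-v_i(o_i^*)\big)-\eps\enspace.\]
\end{proofof}

\subsection{One-Bit Feedback and Shared Outcomes}

\begin{proofof}{Corollary~\ref{cor:bandit}}
Fix $x_i$ and the other bids. Bidder $i$'s expected utility is $(2/\eta)$-Lipschitz in her offer. Indeed, the sale contributes at most $1+1/\eta$ to the Lipschitz constant, the reward round at most $2$, and the audit and fee nothing.

Let her restrict her offers to a grid of mesh $\eta R_0/4$, which leaves $m=\mathrm{poly}(n,K,1/\eps)$ bids. Swap regret $R_0/2$ against this grid then implies (A2) with tolerance $R_0$. Her realized utility is bounded, and she can compute it from her own bid and from whether she was served.

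Blum and Mansour~\cite{BM07} give an algorithm for $m$ actions that observes only its realized payoffs. Against any opponents, its expected average regret over $L$ rounds with respect to each swap map is at most $\mathrm{poly}(m)/\sqrt L$. Choose $L$ to make this at most $R_0/2$, and apply Theorem~\ref{thm:bargain}.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:shared}}
The three numbered properties in Theorem~\ref{thm:nash} were proved without using downward closure. So was the case analysis for a sale in Lemma~\ref{lem:truth}, which bounds the loss from the quasi-truthful replacement by $2n\kappa+\sqrt n\,\eta\le\eps$.

With quasi-truthful bids, bidder $i\in S$ has utility $\pi_iP(\pi)$. In a correlated equilibrium, she does not gain from the rule $\pi_i\mapsto\pi_i+h\psi_i(\pi_i)$. Sum these conditions over $S$, divide by $h$, and let $h\to0$. The computation in Lemma~\ref{lem:direction} gives
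\[\ex\big[P(\pi)\big(\Phi(\pi^*)-\Phi(\pi)\big)\big]\le0\enspace.\]
Since $P>0$ and $\pi^*$ is the unique maximizer of $\Phi$, we have $\pi_i=\pi_i^*$ almost surely for all $i\in S$. The sale then succeeds with probability $P(\pi^*)\ge1-\eps/4$.
\end{proofof}

\end{document}
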